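# A necessary and sufficient condition for resonance in the forced Duffing equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-sided Lipschitz nonlinearities $g$ for which $x''+g(x)=p(t)$ has a $T$-periodic solution for every $T$-periodic forcing $p$. No growth restriction is imposed, so asymmetric, one-sided superlinear and strongly singular nonlinearities are all covered. For a restoring force, solvability fails for some $p$ if and only if the period of the free oscillations of energy $E$ equals $T/n+O(E^{-1/2})$ for some integer $n$. In that case an explicit trigonometric polynomial makes all solutions unbounded. Without the one-sided Lipschitz condition the equivalence is false.

## 1 Introduction

This paper is concerned with the scalar equation
$$x''+g(x)=p(t),\tag{1.1}$$
where $p$ is $T$-periodic and locally integrable. Call $g$ *resonant* if, for some such $p$, there is no $T$-periodic solution. By the work of Dancer and Fučík [3, 13], the function $g(x)=\mu x^+-\nu x^-$, with $\mu,\nu>0$, is resonant exactly when
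$$\frac{\pi}{\sqrt\mu}+\frac{\pi}{\sqrt\nu}=\frac Tn$$
for some integer $n\ge1$. We ask what replaces this condition for a general $g$. The question is an old one (see [7] and the survey [19]), and the known answers are of the following kinds.

- *Sufficient conditions for solvability.* Some keep $g(x)/x$ away from the Dancer–Fučík curves, or from their asymptotes in the one-sided superlinear and singular cases [5, 10]. Finer ones use the period $\tau(E)$ of the free oscillations [6, 8, 9]. For semilinear equations these include unboundedness conditions on $\sqrt E\,(\tau(E)-T/n)$, see [16, 23].
- *Conditions of Landesman–Lazer type.* These concern the borderline cases and involve the forcing [17]. Singular and one-sided superlinear nonlinearities are studied in [11] and in Sfecci's paper [22], which was our starting point.
- *Examples of resonance.* In answer to a question of Roussarie, resonant forcings were found for isochronous centers with Lipschitz $g$, and for Pinney's singular equation [1, 20, 21].
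- *A characterization at the first eigenvalue.* Gossez and Omari [15] gave a necessary and sufficient condition for nonlinearities lying below the first nonzero eigenvalue.

Beyond that range we know of no general necessary and sufficient condition, even for globally Lipschitz or for monotone $g$. We give one here.

Let $I=(a,b)$, with $-\infty\le a<b\le+\infty$. Let $g:I\to\mathbb R$ be locally Lipschitz, with primitive $G$. We make two assumptions.

**(G1)** *We have $g(x)\to-\infty$ as $x\to a$, $g(x)\to+\infty$ as $x\to b$, and $G(x)\to+\infty$ at both ends of $I$.*

**(G2)** *There is $L\ge0$ such that $g(x)+Lx$ is nondecreasing.*

At a finite endpoint, (G1) is the usual strong force condition. Assumption (G2) holds for every nondecreasing function and for every globally Lipschitz function. For large $E$, the curve $\frac12y^2+G(x)=E$ is a closed orbit of $x''+g(x)=0$, and we denote its minimal period by $\tau(E)$. For an integer $n\ge1$, consider the condition

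**(R$_n$)** $\qquad\tau(E)=\dfrac Tn+O(E^{-1/2})\quad$ *as* $E\to+\infty$.

**Theorem 1.1.** *Assume (G1) and (G2). The following are equivalent.*

1. *(R$_n$) holds for some $n$.*
2. *For some $T$-periodic $p\in L^1_{loc}$, equation (1.1) has no $T$-periodic solution.*
3. *For some $T$-periodic trigonometric polynomial $p$, the energy $\frac12x'^2+G(x)$ of every solution of (1.1) tends to $+\infty$ as $t\to\pm\infty$.*

Clearly (3) implies (2). The other two implications are contained in the next two theorems.

**Theorem 1.2.** *Assume (G1) and (G2), and that (R$_n$) holds for no $n$. Let $q(t,x,y)$ be a Carathéodory function, $T$-periodic in $t$, with $|q(t,x,y)|\le\bar q(t)$ for some $\bar q\in L^1(0,T)$. Then $x''+g(x)=q(t,x,x')$ has a $T$-periodic solution.*

**Theorem 1.3.** *Assume (G1), (G2) and (R$_n$). There is $\kappa_0\ge0$ such that, for every $\kappa>\kappa_0$ and every sufficiently large integer $m$, the energy of every solution of*
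$$x''+g(x)=\kappa\sqrt m\,\cos^{2m+1}(2\pi nt/T)$$
*tends to $+\infty$ as $t\to\pm\infty$. If $g$ is isochronous, meaning that it has one zero and all nonconstant free solutions have minimal period $T/n$, one can take $\kappa_0=0$.*

Theorem 1.2 overlaps with the time-map results quoted above, but it needs neither a growth condition nor a two-sided Lipschitz condition. Theorem 1.3 shows that its hypothesis on $\tau$ cannot be weakened for any $g$ in the class. In the isochronous case it gives resonant forcings of arbitrarily small $L^1$ norm. This extends Ortega's theorem [20] to all isochronous forces satisfying (G1) and (G2), singular or not.

Ding and Ding [7] ask for which $g$ some periodic forcing, of any period, leaves no bounded solution. Under (G1) and (G2), Theorem 1.1 shows that this happens exactly when $\tau(E)=\tau_\infty+O(E^{-1/2})$ for some $\tau_\infty>0$.

**Example 1.4.** For $g(x)=\mu x^+-(x^-)^3$ we have $\tau(E)=\pi/\sqrt\mu+cE^{-1/4}$ with $c>0$. Hence (1.1) is solvable for every $p$ and every $\mu>0$, including the values $\mu=(n\pi/T)^2$ of the asymptotes.

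The singular function $g(x)=\mu x-x^{-\alpha}$, with $\mu>0$ and $\alpha\ge1$, behaves differently. In $x\ge1$ the equation is a bounded perturbation of a linear one, and the time spent there is $\pi/\sqrt\mu+O(E^{-1/2})$. The time spent in $x\le1$ is $O(E^{-1/2})$, because $x'$ is concave in time after the left turning point. So $g$ is resonant if and only if $\mu=(n\pi/T)^2$ for some $n$. Thus the nonresonance condition of [5] is necessary for every $\alpha\geq1$.

In Section 3 we remove (G1) for equations on the whole line. In Section 4 we show that (G2) cannot be removed.

## 2 Proof of Theorems 1.2 and 1.3

Assumption (G2) gives one-sided estimates for the time of a rotation (Section 2.1), and these suffice for Theorem 1.2 (Section 2.2). Under (R$_n$) the estimates become two-sided (Section 2.3). We then exclude periodic solutions for forcings close to two opposite impulses half a period apart (Sections 2.4 and 2.5).

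Approximating an impulse is an idea of Ortega [20], who uses a single one. We use two, because a single impulse has almost no effect on the phase when it acts during a rebound against a steep side of the potential.

### 2.1 Some preliminary lemmas

We may assume $0\in I$. Write $g=g_0+h$, where $g_0$ is locally Lipschitz, $xg_0(x)>0$ for $x\ne0$, $g_0(x)=x$ near $0$, and $h$ has compact support in $I$ and zero integral. Then $g_0$ satisfies (G1), and (G2) with a larger $L$. Set $G_0(x)=\int_0^xg_0$.

The difference $G-G_0$ equals the same constant near both ends of $I$. After a shift of the energy, the two period functions therefore differ by $O(E^{-3/2})$, and (R$_n$) means the same for $g$ and $g_0$. In the isochronous case of Theorem 1.3 we proceed differently: we put the origin at the zero of $g$ and take $g_0=g$, $h=0$.

The map $V(x)=\operatorname{sgn}(x)\sqrt{2G_0(x)}$ is a homeomorphism of $I$ onto $\mathbb R$. Let $X$ be its inverse and put
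$$A(v)=X'(v)=\frac{v}{g_0(X(v))}>0\qquad(v\ne0).$$
The function $A$ is locally Lipschitz away from $0$, and $1/A$ is bounded on bounded sets. For a solution of
$$x''+g_0(x)=e(t)\tag{2.1}$$
we introduce polar coordinates by $V(x)=u\cos\theta$, $x'=-u\sin\theta$. Where $u>0$,
$$u'=-e\sin\theta,\qquad\theta'=\frac1{A(u\cos\theta)}-\frac{e\cos\theta}{u}.\tag{2.2}$$
In any case $|u'|\le|e|$, so the solutions of the equations we consider are global. We shall often use the following consequences of (2.2), where $(\theta')^-$ is the negative part of $\theta'$:
$$(\theta')^-\le\frac{|e\cos\theta|}{u},\qquad 1=A(u\cos\theta)\,\theta'+A(u\cos\theta)\frac{e\cos\theta}{u}.\tag{2.3}$$
Set
$$\Theta_r(\theta)=\int_0^\theta A(r\cos\sigma)\,d\sigma,\qquad\mathcal T(r)=\Theta_r(2\pi).$$
Then $\mathcal T(r)$ is the period of the free orbit $u=r$ of $g_0$, and (R$_n$) reads $\mathcal T(r)=T/n+O(1/r)$.

Since $(g_0^2+2LG_0)'=2g_0(g_0'+L)$, assumption (G2) says that
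$$v^2\big(A(v)^{-2}+L\big)\ \text{ is nondecreasing in }|v|\text{ on each half-line.}\tag{2.4}$$
Differentiating gives $vA'\le A+LA^3$ almost everywhere. If $A\le A^*$ and $\Lambda=1+L(A^*)^2$, it follows that
$$vA'(v)\le\Lambda A(v),\qquad A(\lambda v)\le A(v)+\Lambda A^*\log\lambda\quad(\lambda\ge1).\tag{2.5}$$
From now on, $C$ denotes constants depending only on $L$ and $A^*$.

**Lemma 2.1.** *Suppose $A\le A^*$. Let $x$ solve (2.1) on $[t_1,t_2]$, with $\int|e|\le M$ and $|u-r|\le M$, where $r>0$ and $r\ge2M$. Put $\theta_i=\theta(t_i)$. Then $\theta_2-\theta_1\ge-2M/r$, and*
$$\big[\Theta_{r+M}\big]_{\theta_1}^{\theta_2}-\varepsilon\le t_2-t_1\le\big[\Theta_{r-M}\big]_{\theta_1}^{\theta_2}+\varepsilon,\qquad\varepsilon=\frac{CM}{r}\big(1+|\theta_2-\theta_1|\big).$$

*Proof.* By (2.3), $\int(\theta')^-\le2M/r$, and
$$\Big|t_2-t_1-\int A(u\cos\theta)\,\theta'\,dt\Big|\le\frac{2A^*M}{r}.$$
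Let $\ell=\Lambda A^*\log\frac{r+M}{r-M}\le CM/r$. By (2.5), the two functions
$$A((r-M)\cos\theta)+\ell-A(u\cos\theta),\qquad A(u\cos\theta)+\ell-A((r+M)\cos\theta)$$
take values in $[0,C]$. The integral of each against $\theta'\,dt$ is therefore at least $-CM/r$. This gives both inequalities. ∎

### 2.2 The existence of a periodic solution

Fix $M=1+\|\bar q\|_{L^1}+T\|h\|_\infty$. By a *radius* we mean a number $r\ge2M$. Let $\mathcal S_r$ be the set of solutions on $[0,T]$, with $u(0)=r$, of all the equations (2.1) with $\|e\|_{L^1}\le M$. They satisfy $|u-r|\le M$, so their rotation number $\operatorname{rot}=(\theta(T)-\theta(0))/2\pi$ is defined. We call $r$ *$k$-fast* if $\operatorname{rot}>k$ on all of $\mathcal S_r$, and *$k$-slow* if $\operatorname{rot}<k$ on all of $\mathcal S_r$.

**Lemma 2.2.** *(a) Every radius is $k$-slow for some $k$. (b) Every large radius is $0$-fast. (c) If $A$ is unbounded, there are arbitrarily large $1$-slow radii.*

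*Proof.* Part (a) follows from (2.2), since $1/A$ is bounded on bounded sets.

(b) We have $1/A(u\cos\theta)\ge|g_0(x)|/(r+M)$. So $\operatorname{rot}\le0$ implies $\int_0^T|g_0(x)|\,dt\le3M$, and then $x'$ varies by at most $4M$. Moreover $x$ spends time at least $T/2$ in a fixed compact interval $J\subset I$ outside which $|g_0|>6M/T$. At such times $|x'|\ge r-O(1)$, hence the same holds on all of $[0,T]$. The time spent in $J$ is then $O(1/r)$, a contradiction for large $r$.

(c) Suppose that $A(v_0)\to\infty$ along a sequence $v_0\to+\infty$; the case $v_0\to-\infty$ is symmetric. Take $r=v_0-M$ and a solution in $\mathcal S_r$ with $\operatorname{rot}\ge1$. Up to a multiple of $2\pi$, the angle $\theta$ vanishes at some time, and $|\theta|$ reaches $\pi/3$ before or after that time. While $|\theta|\le\pi/3$, the number $v=u\cos\theta$ satisfies
$$v_0/4\le v\le v_0,\qquad v_0^2-v^2\le4Mv_0+v_0^2\theta^2.$$
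By (2.4), $v^2A(v)^{-2}\le v_0^2A(v_0)^{-2}+L(v_0^2-v^2)$. Therefore
$$|\theta'|\le\frac4{A(v_0)}+8\sqrt{\frac{LM}{v_0}}+\frac{2|e|}{v_0}+4\sqrt L\,|\theta|.$$
For large $v_0$, Gronwall's lemma prevents $|\theta|$ from reaching $\pi/3$. Hence $r$ is $1$-slow. ∎

The next lemma applies the Poincaré–Bohl theorem on a domain cut out by the rotation number, as in Gidoni [14].

**Lemma 2.3.** *Suppose that, for some integer $k\ge0$, there are a $k$-fast radius $r_1$ and a $(k+1)$-slow radius $r_2$. Then $x''+g(x)=q(t,x,x')$ has a $T$-periodic solution with $u(0)\le\max\{r_1,r_2\}$.*

*Proof.* Mollifying $q$ in $(x,y)$ preserves the bound $\bar q$, and the asserted bound on $u(0)$ allows passage to the limit by the Ascoli–Arzelà theorem. So we may assume uniqueness for the Cauchy problem. In the coordinates $z=(V(x),x')$ the Poincaré map $P:\mathbb R^2\to\mathbb R^2$ is continuous, and $\operatorname{rot}(z)$ is continuous for $|z|\ge2M$.

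We construct a bounded open set $D\ni0$ such that $k<\operatorname{rot}<k+1$ on $\partial D$. If $r_1=r_2$, take the disc of that radius. If $r_2<r_1$, choose a continuous function $\psi:[r_2,r_1]\to(k,k+1)$ with
$$\psi(r_2)>\max_{|z|=r_2}\operatorname{rot},\qquad\psi(r_1)<\min_{|z|=r_1}\operatorname{rot},$$
and set
$$D=\{|z|<r_2\}\cup\{r_2\le|z|<r_1:\ \operatorname{rot}(z)<\psi(|z|)\}.$$
This set is open, and $\operatorname{rot}(z)=\psi(|z|)$ on its boundary. If $r_1<r_2$, choose $\psi$ on $[r_1,r_2]$ with the same properties and take
$$D=\{|z|<r_1\}\cup\{r_1\le|z|<r_2:\ \operatorname{rot}(z)>\psi(|z|)\}.$$

On $\partial D$ the point $P(z)$ is never a positive multiple of $z$. Hence $\deg(\mathrm{id}-P,D,0)=1$, and $P$ has a fixed point in $D$. ∎

*Proof of Theorem 1.2.* Suppose there is no $T$-periodic solution. By Lemma 2.2(a), there is a least positive integer $N+1$ for which some radius is $(N+1)$-slow. By Lemma 2.3 no radius is $N$-fast, so $N\ge1$ by Lemma 2.2(b). By minimality, no radius is $N$-slow. In particular none is $1$-slow, and $A$ is bounded by Lemma 2.2(c).

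Thus every $\mathcal S_r$ contains a solution with $\operatorname{rot}\ge N$ and one with $\operatorname{rot}\le N$. Apply Lemma 2.1 to the former on an interval where it makes exactly $N$ turns, and to the latter on $[0,T]$. We obtain
$$N\mathcal T(r+M)-O(1/r)\le T\le N\mathcal T(r-M)+O(1/r)$$
for every radius $r$. This is (R$_N$), a contradiction. ∎

### 2.3 Estimates at resonance

In the rest of Section 2 we assume (R$_n$). Before choosing $g_0$, we rescale time so that $T/n=2\pi$. Set
$$C_0=\sup_{r>0}r\,|\mathcal T(r)-2\pi|<\infty,\qquad M_0=\pi\|h\|_\infty,\qquad w(v)=A(v)+A(-v)-2.$$
In the isochronous case $C_0=M_0=0$.

**Lemma 2.4.** *(a) The function $A$ is bounded.*

*(b) For every $r>0$ and every interval $\Delta$ of length $|\Delta|\le3\pi$,*
$$\Big|\int_\Delta w(r\cos\sigma)\,d\sigma\Big|\le\frac{CC_0}{r}.$$

*(c) Every sequence $r_j\to\infty$ has a subsequence along which the functions $B_j(s)=sA(r_js)$ converge uniformly on $[-2,2]$ to a continuous function $B$ with $B(1)-B(-1)=2$.*

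*Proof.* (a) By (2.4), for $0\le\sigma<\pi/2$,
$$A(v\cos\sigma)\ge\frac{\cos\sigma}{\sqrt{A(v)^{-2}+L\sin^2\sigma}}.$$
Hence $\mathcal T(|v|)\ge\int_0^1(A(v)^{-2}+Ls^2)^{-1/2}ds$. The right side tends to infinity with $A(v)$, while $\mathcal T$ is bounded.

(b) We use a variant of Abel's inversion formula. By definition,
$$\mathcal T(s)-2\pi=2\int_0^s\frac{w(v)\,dv}{\sqrt{s^2-v^2}}.$$
For $0\le v<\ell<r$, the substitution $z=s^2$ and an elementary integral give
$$\frac1{\sqrt{r^2-v^2}}=\int_v^\ell\frac{k(s)\,ds}{\sqrt{s^2-v^2}},\qquad k(s)=\frac2\pi\,\frac{s\sqrt{r^2-\ell^2}}{(r^2-s^2)\sqrt{\ell^2-s^2}}\ge0.$$
By Fubini's theorem, and then by the same identity at $v=0$,
$$\Big|\int_0^\ell\frac{w(v)\,dv}{\sqrt{r^2-v^2}}\Big|=\frac12\Big|\int_0^\ell k(s)\big(\mathcal T(s)-2\pi\big)\,ds\Big|\le\frac{C_0}2\int_0^\ell\frac{k(s)}s\,ds=\frac{C_0}{2r}.$$
So $|\int_\gamma^{\pi/2}w(r\cos\sigma)\,d\sigma|\le C_0/(2r)$ for every $\gamma\in[0,\pi/2]$. Since the integrand is even and $\pi$-periodic, (b) follows.

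(c) Fix a small $\gamma>0$ and put $c_\gamma=-2\Lambda A^*\log\cos\gamma$. By (2.5),
$$w(r)-c_\gamma\le w(r\cos\sigma)\le w(r\cos\gamma)+c_\gamma\qquad(0\le\sigma\le\gamma).$$
Average over $\sigma$, use (b), and let $r\to\infty$ and then $\gamma\to0$. We get $w(r)\to0$. Applying (2.5) at $v$ and at $-v$ also gives
$$|A(\lambda v)-A(v)|\le\Lambda A^*\log\lambda+|w(\lambda v)|+|w(v)|\qquad(\lambda\ge1).$$
Hence the functions $s\mapsto A(r_js)$ are equicontinuous on compact subsets of $\mathbb R\setminus\{0\}$. As $|B_j(s)|\le A^*|s|$, the Ascoli–Arzelà theorem applies. Finally, $B_j(1)-B_j(-1)=2+w(r_j)\to2$. ∎

If the midpoint of $[\alpha,\beta]$ is an odd multiple of $\pi/2$ and $0\le\beta-\alpha\le3\pi$, reflection in the midpoint and part (b) yield
$$\Big|\big[\Theta_r\big]_\alpha^\beta-(\beta-\alpha)\Big|\le\frac{CC_0}r.\tag{2.6}$$
The next lemma says that the velocity essentially changes sign after time $\pi$.

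**Lemma 2.5.** *In the setting of Lemma 2.1, suppose that $\sin\theta_1$ and $\sin\theta_2$ have the same sign and have modulus at least $\sin\gamma$, where $0<\gamma\le\pi/2$. Then*
$$|t_2-t_1-\pi|\ge2\gamma-C(C_0+M)/r.$$

*Proof.* We treat $\theta_1\in[\gamma,\pi-\gamma]$; the other cases differ by a shift by a multiple of $\pi$. Since $\theta_2\ge\theta_1-1$, either $\theta_2\in[\gamma,\pi-\gamma]$ or $\theta_2\ge2\pi+\gamma$.

In the first case, Lemma 2.1 and (2.6) give $t_2-t_1\le\pi-2\gamma+C(C_0+M)/r$. In the second, $\theta$ goes from $\pi-\gamma$ to $2\pi+\gamma$ on a subinterval, and the same results give $t_2-t_1\ge\pi+2\gamma-C(C_0+M)/r$. ∎

We also need to control how $A(u\cos\sigma)$ depends on $u$. For $0<r_1\le r_2$ define
$$\Omega(\sigma)=A(r_1\cos\sigma)-A(r_2\cos\sigma)+2\Lambda\int_{r_1}^{r_2}A(\rho\cos\sigma)\frac{d\rho}\rho.$$

**Lemma 2.6.** *The oscillation of $\rho\mapsto A(\rho\cos\sigma)$ on $[r_1,r_2]$ is at most $\Omega(\sigma)$. If $\Delta$ is an interval with $|\Delta|\le3\pi$, then*
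$$r_1\int_\Delta\Omega\le C\big(C_0+(r_2-r_1)|\Delta|\big).\tag{2.7}$$
*If moreover $0<\delta<1$ and $S=\sup_{\rho\in[r_1,r_2]}\int_\Delta A(\rho\cos\sigma)\,d\sigma$, then*
$$r_1\int_\Delta\Omega\le C\big(C_0+(r_2-r_1)(\delta+S\delta^{-2})\big).\tag{2.8}$$

*Proof.* Writing $v=\rho\cos\sigma$, we have
$$\Omega(\sigma)=\int_{r_1}^{r_2}\big(2\Lambda A(v)-vA'(v)\big)\frac{d\rho}\rho.$$
By (2.5), $|vA'|\le2\Lambda A-vA'$. This proves the first assertion, and in particular $\Omega\ge0$. Hence
$$\Omega(\sigma)\le\Omega(\sigma)+\Omega(\pi-\sigma)\le w(r_1\cos\sigma)-w(r_2\cos\sigma)+4\Lambda A^*\frac{r_2-r_1}{r_1},$$
and (2.7) follows from Lemma 2.4(b).

Let $F=(\mathbb R\setminus\Delta)\cup\frac\pi2\mathbb Z$. Choose a cutoff $0\le\chi\le1$, with $|\chi'|\le2/\delta$, which vanishes within distance $\delta/2$ of $F$ and equals $1$ at distance at least $\delta$ from $F$. The set $\Delta\cap\{\chi<1\}$ is covered by nine intervals of length $2\delta$, on each of which we use (2.7). For the remaining part, note that $vA'(v)=-\cot\sigma\,\partial_\sigma[A(\rho\cos\sigma)]$. Integrating by parts,
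$$\int\chi\,\Omega\,d\sigma=\int_{r_1}^{r_2}\!\int\big(2\Lambda\chi-(\chi\cot\sigma)'\big)A(\rho\cos\sigma)\,d\sigma\,\frac{d\rho}\rho\le\frac{CS}{\delta^2}\,\frac{r_2-r_1}{r_1}.$$
This proves (2.8). ∎

### 2.4 The resonant forcing

Let $\eta_j\to0^+$. Let $\varphi_j\ge0$ be $2\pi$-periodic, supported in $[-\eta_j,\eta_j]$ modulo $2\pi$, and with integral $1$ over a period. Theorem 1.3 rests on the following proposition.

**Proposition 2.7.** *There is a constant $C_1$, depending only on $L$ and $A^*$, with the following property. Let $K>C_1(C_0+M_0)$, and let $p_j$ be $2\pi$-periodic functions with*
$$\big\|p_j-K\big(\varphi_j-\varphi_j(\cdot-\pi)\big)\big\|_{L^1(0,2\pi)}\to0.$$
*Then, for large $j$, the equation $x''+g(x)=p_j(t)$ has no $2\pi$-periodic solution.*

*Proof.* Suppose that periodic solutions $x_j$ exist along a subsequence. We pass to further subsequences without mention. The $x_j$ solve (2.1) with $e_j=p_j-h(x_j)$, and the $L^1$ norm of $e_j$ over a period is at most $M:=2K+1+2M_0$. Put $r_j=u_j(-\eta_j)$, so that $|u_j-r_j|\le M$.

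*Case 1: $r_j$ is bounded.* Then $(x_j,x_j')$ stays in a compact subset of $I\times\mathbb R$. So $x_j$ converges uniformly to a periodic solution of $x''+g(x)=K(\delta_0-\delta_\pi)$, where $\delta_0,\delta_\pi$ are periodic Dirac masses. Put $y_0=x'(0^-)$ and $y_1=x'(\pi^+)$. Then $x'(0^+)=y_0+K$ and $x'(\pi^-)=y_1+K$. Conservation of energy on $(0,\pi)$ and on $(\pi,2\pi)$ gives
$$(y_0+K)^2-(y_1+K)^2=2G(x(\pi))-2G(x(0))=y_0^2-y_1^2.$$
Hence $y_0=y_1$. On one of the two intervals, therefore, $x'$ has the same value at both ends, and this value has modulus at least $K/2$.

On that interval $x$ solves (2.1) with $\int|e|\le M_0$. Let $r\ge K/2$ be the initial value of $u$ there. Taking $C_1\ge4$ ensures $r\ge2M_0$. Lemma 2.5 then applies, with $M_0$ in place of $M$ and $\sin\gamma=K/(3r)$. It yields $K\le C(C_0+M_0)$, which is false if $C_1$ is large enough.

*Case 2: $r_j\to\infty$.* We drop the index $j$ and work on $[-\eta,2\pi-\eta]$, with $\theta(-\eta)\in[0,2\pi)$. The terms $o(\cdot)$ and $O(\cdot)$ refer to $j\to\infty$ with $K$ fixed. Let $J_0=[-\eta,\eta]$ and $J_1=[\pi-\eta,\pi+\eta]$.

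Since $\mathcal T(r\pm M)\to2\pi$, Lemma 2.1 shows that $\theta$ increases by exactly $2\pi$ over a period. Its range is an interval of length $2\pi+O(1/r)$.

When $x\in\operatorname{supp}h$ we have $|\cos\theta|=O(1/r)$. By (2.3), $1\le A^*(\theta'+3|e|/u)$. Integrating this over the times at which $|\cos\theta|=O(1/r)$ shows that they have measure $O(1/r)$. Consequently
$$\big\|e-K\big(\varphi-\varphi(\cdot-\pi)\big)\big\|_{L^1}\to0.\tag{2.9}$$
The following three claims are proved in Section 2.5.

**Claim 2.8.** *We have $u-r\to0$ uniformly outside $J_0\cup J_1$. Moreover, there are $t_i\in J_i$ and $\varsigma\in\{-1,1\}$ such that $\cos\theta(t_0)\to\varsigma$ and $\cos\theta(t_1)\to-\varsigma$.*

**Claim 2.9.** $\displaystyle\ r\int A(u\cos\theta)\frac{e\cos\theta}u\,dt\to2\varsigma K.$

**Claim 2.10.** $\displaystyle\ \limsup\ r\,\Big|\int\big(A(u\cos\theta)-A(r\cos\theta)\big)\theta'\,dt\Big|\le CC_0.$

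Integrating the identity in (2.3) over a period gives
$$2\pi-\mathcal T(r)=\int\big(A(u\cos\theta)-A(r\cos\theta)\big)\theta'\,dt+\int A(u\cos\theta)\frac{e\cos\theta}u\,dt.$$
Multiply by $r$ and pass to the limit. Claims 2.9 and 2.10 give $2K\le C_0+CC_0$, which is again false if $C_1$ is large enough. ∎

*Proof of Theorem 1.3.* We have $\int_{-\pi/2}^{\pi/2}\sqrt m\cos^{2m+1}t\,dt\to\sqrt\pi$, and the contribution of $|t|>m^{-1/4}$ tends to zero. So $p_m=\kappa\sqrt m\cos^{2m+1}t$ has the form required in Proposition 2.7, with $K=\kappa\sqrt\pi$. Set $\kappa_0=C_1(C_0+M_0)/\sqrt\pi$, which vanishes in the isochronous case.

For $\kappa>\kappa_0$ and large $m$, the time-$2\pi$ map is an orientation-preserving homeomorphism of $I\times\mathbb R\cong\mathbb R^2$ without fixed points. We conclude as in Massera [18]. By Brouwer's theorem on such homeomorphisms (see [12]), every point has a neighbourhood disjoint from its images under all nonzero iterates. Hence no orbit has an accumulation point, and $u(2\pi k)\to\infty$ as $|k|\to\infty$. Since $u$ varies by a bounded amount in each period, the energy tends to infinity as $t\to\pm\infty$. ∎

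### 2.5 Proof of Claims 2.8, 2.9 and 2.10

Write
$$\langle f\rangle_0=\int_{J_0}\varphi(t)f(t)\,dt,\qquad\langle f\rangle_1=\int_{J_1}\varphi(t-\pi)f(t)\,dt.$$

*Proof of Claim 2.8.* Since $u$ is periodic, (2.2) and (2.9) give $\langle\sin\theta\rangle_0-\langle\sin\theta\rangle_1\to0$. Choose $t_i\in J_i$ with $\sin\theta(t_i)=\langle\sin\theta\rangle_i$. If the common limit of these two numbers were nonzero, Lemma 2.5 would contradict $t_1-t_0\to\pi$. So both averages tend to zero.

It follows that the net change of $u$ across each $J_i$ is $o(1)$. Together with (2.9), this proves the first assertion. It also follows that $\theta(t_i)\to k_i\pi$ for some integers $k_i$. Since $\Theta_\rho(k\pi)=k\mathcal T(\rho)/2$ and $A$ is bounded, Lemma 2.1 gives $t_1-t_0\to(k_1-k_0)\pi$. Hence $k_1-k_0=1$. ∎

The intervals $\Delta_i=\theta(J_i)$ need not be short, because $\theta$ moves very fast along a steep side of the potential. We do have, however,
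$$S_i:=\sup_{|\rho-r|\le M}\int_{\Delta_i}A(\rho\cos\sigma)\,d\sigma\to0.\tag{2.10}$$
Indeed, suppose that on $J_i$ the angle attains its minimum before its maximum. Then Lemma 2.1 bounds the integral with $\rho=r+M$ by $2\eta+O(1/r)$. Otherwise $|\Delta_i|\le2M/r$, and the same bound holds. By Lemma 2.6, changing $\rho$ alters the integral by $O(1/r)$.

*Proof of Claim 2.9.* Let $B$ be given by Lemma 2.4(c). Since $u/r\to1$ uniformly, (2.9) shows that the quantity in the claim equals
$$K\big(\langle B(\cos\theta)\rangle_0-\langle B(\cos\theta)\rangle_1\big)+o(1).$$
We may assume that $\Delta_i$ converges to a compact interval $\Delta_i^*$. By (2.10), $\int_{\Delta_i^*}|B(\cos\sigma)|\,d\sigma=0$. So either $\Delta_i^*$ is a point or $B(\cos\sigma)$ vanishes on it. In both cases $B(\cos\sigma)$ is constant on $\Delta_i^*$, and this interval contains $\lim\theta(t_i)$. The limit is therefore $K(B(\varsigma)-B(-\varsigma))=2\varsigma K$. ∎

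*Proof of Claim 2.10.* Split the period into $J_0$, $J_1$ and the two remaining intervals. On each piece choose $\epsilon$ with $|u-r|\le\epsilon$. We take $\epsilon=M$ on $J_0$ and $J_1$. On the other two pieces we can take $\epsilon=o(1)$, by Claim 2.8.

Let $\Omega$ correspond to $[r_1,r_2]=[r-\epsilon,r+\epsilon]$, and let $\Delta$ be the range of $\theta$ on the piece. By Lemma 2.6 and (2.3), the modulus of the integral over the piece is at most
$$\int\Omega(\theta)\big(\theta'+2(\theta')^-\big)\,dt\le\int_\Delta\Omega+\frac{4M}r\sup_\sigma|\Omega(\sigma)\cos\sigma|.$$
The supremum tends to zero, by the definition of $\Omega$ and Lemma 2.4(c).

On the two pieces outside $J_0\cup J_1$, estimate (2.7) gives $\limsup r\int_\Delta\Omega\le CC_0$. On $J_i$, estimates (2.8) and (2.10) give $\limsup r\int_\Delta\Omega\le C(C_0+M\delta)$ for every $\delta\in(0,1)$. Letting $\delta\to0$ proves the claim. ∎

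## 3 Nonlinearities without a sign condition

On the whole line, assumption (G2) alone permits a complete classification. In particular, the next theorem covers every globally Lipschitz nonlinearity.

**Theorem 3.1.** *Let $g:\mathbb R\to\mathbb R$ be locally Lipschitz and satisfy (G2). Then $g$ is resonant if and only if one of the following holds:*

1. *$g$ is not surjective;*
2. *$g$ satisfies (G1), and (R$_n$) for some $n$.*

*Proof.* If $x$ is a periodic solution, integration shows that the mean $\bar p$ of $p$ lies in $g(\mathbb R)$. So (1) implies resonance. In view of Theorem 1.1, it remains to solve (1.1) when $g$ is surjective and (G1) fails.

*First case: $g$ is unbounded below on $\mathbb R_+$, or unbounded above on $\mathbb R_-$.* By symmetry, assume the former. Let $Q$ be periodic with $Q''=p-\bar p$, and put $d=\|Q\|_\infty$. Choose $c_1$ and then $c_2>c_1+2d$ such that
$$g(c_1)\ge\bar p+2Ld,\qquad g(c_2)\le\bar p-2Ld.$$
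By (G2), the constants $c_1+d<c_2-d$ are a lower and an upper solution of $z''+g(z+Q(t))=\bar p$. An ordered pair of lower and upper solutions encloses a periodic solution $z$ (see [4]), and $x=z+Q$ solves (1.1).

*Second case: $g$ is bounded below on $\mathbb R_+$ and bounded above on $\mathbb R_-$.* Surjectivity gives $\limsup_{+\infty}g=+\infty$ and $\liminf_{-\infty}g=-\infty$. Since (G1) fails, $g$ is bounded along some sequence $|x_k|\to\infty$.

Define $g_0=\max\{g,1\}$ for $x\ge2$, $g_0=\min\{g,-1\}$ for $x\le-2$ and $g_0(x)=x$ for $|x|\le1$, with affine interpolation in between. Then $h=g-g_0$ is bounded, $G_0\to+\infty$ at both ends, and $g_0$ satisfies (G2) with a larger $L$. The function $A$ is unbounded along $V(x_k)$. The proof of Lemma 2.2(c) does not use $|g_0|\to\infty$. So, with $M=1+\|p\|_{L^1}+T\|h\|_\infty$, there are arbitrarily large $1$-slow radii.

Consider the $T$-periodic solutions of
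$$x''+g_0(x)=\lambda\big(p(t)-h(x)\big),\qquad\lambda\in[0,1].\tag{3.1}$$
If such a solution never vanishes, then $\int_0^T|g_0(x)|\le M$. Hence $|x'|\le2M$, and $x$ varies by at most $2MT$. Choose $c_-<0<c_+$ with $|g_0(c_\pm)|>M/T+2LMT$. By (G2), no solution has $\min x=c_+$ or $\max x=c_-$.

Choose a $1$-slow radius $r$ exceeding the maximum of $u$ on the rectangle
$$[c_--2MT,\ c_++2MT]\times[-2M,2M].$$
A periodic solution with $u(0)=r$ never vanishes, since otherwise it would make at least one turn. If it also had $\min x\le c_+$ and $\max x\ge c_-$, it would lie in the rectangle, which is impossible. Therefore no solution of (3.1) lies on the boundary of
$$\mathcal O=\{(x,y):\ \min x<c_+,\ \max x>c_-,\ u(0)<r,\ \max u<r+M+1\},$$
a bounded open set of continuous $T$-periodic curves in the plane.

For $\lambda=0$ the system is autonomous. Its vector field $(y,-g_0(x))$ has Brouwer degree $1$ on the set of constant curves in $\mathcal O$. The continuation theorem of Capietto, Mawhin and Zanolin [2] states that these two facts (no solutions on $\partial\mathcal O$, and nonzero degree of the autonomous field) give a solution for $\lambda=1$. ∎

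## 4 Final remarks

Assumption (G2) cannot be dropped from Theorem 1.1. Adding a constant to $g$ does not affect resonance, but without (G2) it can affect (R$_n$), as we now show.

Let $T=2\pi$. Take a nonzero $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $|\beta'|\le1/2$, and put
$$\phi(v)=\sum_{k\ge2}\beta(|v|-2^k),\qquad X(v)=v+\phi(v),\qquad g(X(v))=\frac v{X'(v)}.$$
The function $g$ is smooth and satisfies (G1). Since $\phi$ is even, $A(v)+A(-v)=2$, and so $\tau\equiv2\pi$.

Let $\tilde\tau$ be the period function of $g+1$, whose potential is $v^2/2+X(v)$. Choose the energy $E$ so that $R:=\sqrt{2E+1}=2^k+1$, and put $Q(v)=R^2-(v+1)^2$. Then
$$\tilde\tau(E)=2\int_{-2^k-2}^{2^k}\frac{1+\phi'}{\sqrt{Q-2\phi}}\,dv=2\pi-2\int_{-2^k-2}^{2^k}\frac{(v+1)\,\phi(v)}{Q^{3/2}}\,dv+O(R^{-3/2}).$$
On the bump contained in $[-2^k-1,-2^k]$, both $Q$ and $-(v+1)$ are of order $R$. This bump contributes a positive term of order $R^{-1/2}$. On the other bumps $Q$ is of order $R^2$, and their total contribution is $O(R^{-2})$. So along these energies $\tilde\tau(E)-2\pi$ is of exact order $E^{-1/4}$.

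Thus $g$ satisfies (R$_1$), while $g+1$ satisfies no (R$_n$). The equivalence of (1) and (2) in Theorem 1.1 must fail for one of the two. We do not know which condition characterizes resonance for arbitrary continuous $g$. Weak singularities, at which $G$ stays bounded, are also outside the scope of our results.

## References

[1] D. Bonheure, C. Fabry and D. Smets, *Periodic solutions of forced isochronous oscillators at resonance*, Discrete Contin. Dyn. Syst. **8** (2002), 907–930.

[2] A. Capietto, J. Mawhin and F. Zanolin, *Continuation theorems for periodic perturbations of autonomous systems*, Trans. Amer. Math. Soc. **329** (1992), 41–72.

[3] E. N. Dancer, *Boundary-value problems for weakly nonlinear ordinary differential equations*, Bull. Austral. Math. Soc. **15** (1976), 321–328.

[4] C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions*, Elsevier, 2006.

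[5] M. del Pino, R. Manásevich and A. Montero, *T-periodic solutions for some second order differential equations with singularities*, Proc. Roy. Soc. Edinburgh Sect. A **120** (1992), 231–243.

[6] T. Ding, *An infinite class of periodic solutions of periodically perturbed Duffing equations at resonance*, Proc. Amer. Math. Soc. **86** (1982), 47–54.

[7] T. Ding and W. Ding, *Resonance problem for a class of Duffing's equations*, Chinese Ann. Math. Ser. B **6** (1985), 427–432.

[8] T. Ding, R. Iannacci and F. Zanolin, *Existence and multiplicity results for periodic solutions of semilinear Duffing equations*, J. Differential Equations **105** (1993), 364–409.

[9] T. Ding and F. Zanolin, *Time-maps for the solvability of periodically perturbed nonlinear Duffing equations*, Nonlinear Anal. **17** (1991), 635–653.

[10] C. Fabry and P. Habets, *Periodic solutions of second order differential equations with superlinear asymmetric nonlinearities*, Arch. Math. **60** (1993), 266–276.

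[11] A. Fonda and M. Garrione, *A Landesman–Lazer-type condition for asymptotically linear second-order equations with a singularity*, Proc. Roy. Soc. Edinburgh Sect. A **142** (2012), 1263–1277.

[12] J. Franks, *A new proof of the Brouwer plane translation theorem*, Ergodic Theory Dynam. Systems **12** (1992), 217–226.

[13] S. Fučík, *Boundary value problems with jumping nonlinearities*, Časopis Pěst. Mat. **101** (1976), 69–87.

[14] P. Gidoni, *Existence of a periodic solution for superlinear second order ODEs*, J. Differential Equations **345** (2023), 401–417.

[15] J.-P. Gossez and P. Omari, *Periodic solutions of a second order ordinary differential equation: a necessary and sufficient condition for nonresonance*, J. Differential Equations **94** (1991), 67–82.

[16] D. Hao and S. Ma, *Semilinear Duffing equations crossing resonance points*, J. Differential Equations **133** (1997), 98–116.

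[17] A. C. Lazer and D. E. Leach, *Bounded perturbations of forced harmonic oscillators at resonance*, Ann. Mat. Pura Appl. **82** (1969), 49–68.

[18] J. L. Massera, *The existence of periodic solutions of systems of differential equations*, Duke Math. J. **17** (1950), 457–475.

[19] J. Mawhin, *Resonance and nonlinearity: a survey*, Ukraïn. Mat. Zh. **59** (2007), 190–205.

[20] R. Ortega, *Periodic perturbations of an isochronous center*, Qual. Theory Dyn. Syst. **3** (2002), 83–91.

[21] R. Ortega and D. Rojas, *Periodic oscillators, isochronous centers and resonance*, Nonlinearity **32** (2019), 800–832.

[22] A. Sfecci, *Double resonance for one-sided superlinear or singular nonlinearities*, arXiv:1509.08653.

[23] Z. Wang and T. Ma, *Existence and multiplicity of periodic solutions of semilinear resonant Duffing equations with singularities*, Nonlinearity **25** (2012), 279–307.

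Mathematics Subject Classification: 34C25, 34C11, 34B16.

Keywords: periodic solutions, resonance, time map, isochronous center, superlinear growth, singularity.
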